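\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{result}{Theorem}
\newtheorem{deduce}{Corollary}
\newtheorem{define}{Definition}
\newtheorem{support}{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\square$\par\vspace{3mm}}
\begin{document}
\begin{center}
{\bf\LARGE Fleischner's Theorem for Hyperfinite Graphings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be a graphing whose components are infinite and $2$-connected. We show that one can measurably choose a spanning double ray in almost every component of $G^2$ if and only if $G$ is hyperfinite. In the one-ended case the double rays can also be measurably oriented. In particular, the square of every Cayley graph of an infinite, finitely generated amenable group has a spanning double ray which is a factor of iid. In this generality, an invariant random spanning double ray was previously known to exist only in the cube. For $2$-connected graphings the exponent two is best possible.
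\end{abstract}

\section{Introduction}

The $k$-th power $G^k$ of a graph $G$ joins any two vertices at distance at most $k$. Fleischner \cite{fle2} proved that the square of a finite $2$-connected graph is hamiltonian. Thomassen \cite{tho} showed that the square of a locally finite, one-ended, $2$-connected graph has a spanning double ray, and Georgakopoulos \cite{geo1} found Hamilton circles for any number of ends. These infinite results do not respect the symmetries of the graph.

Georgakopoulos and Lehner \cite{gl} studied which powers of a Cayley graph $G$ contain a random spanning double ray with invariant distribution. Amenability is necessary, and they proved that it suffices for $G^3$ \cite[Theorem 3]{gl}. They also treated abelian groups, and asked whether $G$ itself will do whenever $G$ is amenable and one-ended \cite[Problem 5]{gl}. As far as we know, the exponent three has not been lowered, either for amenable Cayley graphs or for $2$-connected amenable unimodular graphs; see \cite{lines} for a recent account.

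We settle the case of the square by proving a measurable form of Fleischner's theorem (Theorem \ref{main}). It needs no transitivity, and it gives a factor of iid, which is more than invariance. It also shows that two is the optimal exponent for $2$-connected graphings. We do not decide whether Cayley graphs admit the exponent one.

The overall plan is that of Fleischner \cite{fle1,fle2}: pieces of the graph are replaced by short paths, and the hamiltonian object is read off from an eulerian one. We correct parities one ear at a time, as in \cite{agrt}, which builds on the short proofs in \cite{rih,geo2}. Connected subgraphs of small density come from Tim\'ar \cite{tim}, and Bowen, Kun and Sabok \cite{bks} solve parity problems along similar exhaustions. The difficulty is that the finite constructions start from a root, and here the root lies at infinity. We arrange that a finite piece receives only one bit of information from outside, and that a fixed proportion of the piece does not depend on this bit (Lemma \ref{reverse}). As in coupling from the past \cite{pw}, the influence of the root then dies out.

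We now fix terminology. Let $G$ be a locally finite Borel graph on a standard probability space $(V,\mu)$. It is {\em measure preserving} if every Borel bijection which keeps each point in its component preserves $\mu$. It is a {\em graphing} if, in addition, its degrees are bounded. It is {\em hyperfinite} if, off a null set, its connectedness relation is an increasing union of Borel equivalence relations with finite classes. We discard null sets of components without comment.

\begin{define}
A {\em spanning line} of $G^2$ is a Borel subgraph whose restriction to almost every component of $G^2$ is a spanning double ray.
\end{define}

Known results are labelled by letters. Both of the following concern a locally finite, measure preserving Borel graph $G$.

\begin{theorem}\label{ends}
{\rm (\cite{ada,jkl}; see also \cite[Section 8]{al})} If $G$ is hyperfinite, then almost every component has at most two ends. If all components of $G$ are two-ended, then $G$ is hyperfinite.
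\end{theorem}

\begin{theorem}\label{tree}
{\rm (\cite{tim}, \cite[Lemma 2.10]{cgmt})} If $G$ is hyperfinite and its components are one-ended, then $G$ has a Borel subgraph which is a one-ended spanning tree in almost every component.
\end{theorem}

We refer to the following consequence of the mass transport principle as (MT). Given a Borel subequivalence relation of the connectedness relation, the infinite classes from which a Borel rule selects a finite non-empty subset form a null set. We also use two standard facts \cite{km}. Choices among countably many finite objects can be made in a Borel way, and a Borel family of finite connected sets has a maximal disjoint subfamily which is Borel.

A vertex set $X$ is identified with the subgraph it induces. We write $N(X)$ for the set of its neighbors outside $X$, and $N[v]$ for the closed neighborhood of $v$. A vertex of $X$ with a neighbor in $N(X)$ is a {\em border vertex} of $X$.

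Section 2 contains the auxiliary results, and Section 3 the main theorem.

\section{Frames and eulerian models}

An {\em ear} is a walk $E=v_0v_1\dots v_kv_{k+1}$, $k\geq1$, such that $v_1,\dots,v_k$ are distinct from each other and from $v_0$ and $v_{k+1}$. We allow $v_0=v_{k+1}$ only if $k\geq2$. We call $V(E)=\{v_1,\dots,v_k\}$ the {\em body}, $v_0$ the {\em base}, $v_k$ the {\em tip} and $v_{k+1}$ the {\em target} of $E$.

\begin{define}
Let $X$ be a finite vertex set and let $a\in N(X)$. A {\em frame of $X$ with root $a$} is a sequence of ears whose bodies partition $X$, such that

(i) every target lies outside $X$ or in the body of an earlier ear;

(ii) every base is $a$, or lies in the body of an earlier ear and is not its tip.
\end{define}

\begin{support}\label{finite}
Let $X$ be a finite, non-empty, connected proper subset of the vertices of a $2$-connected graph $\Gamma$.

(i) For $s\in X$, every component of $X-s$ contains a border vertex $t$ of $X$ such that $X-t$ is connected.

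(ii) For every $a\in N(X)$ there is a frame of $X$ with root $a$.

(iii) Suppose that $|X|\geq2$ and that $N(X)$ is divided into two non-empty classes. Then there are edges $as$ and $tb$ such that $a,b$ lie in different classes, $s,t$ are distinct vertices of $X$, and $X-t$ is connected.
\end{support}

\pf (i) As $\Gamma$ has no cutvertex, every component of $X-u$ contains a border vertex, for every $u\in X$. In the given component $C$ of $X-s$ choose a border vertex $t$ whose distance from $s$ in $X$ is largest. A component of $X-t$ missing $s$ would lie in $C$ and contain a border vertex farther from $s$. Hence $X-t$ is connected.

(ii) We use induction on $|X|$. Let $s\in X$ be adjacent to $a$. If $X=\{s\}$, take the ear $asb$, where $b$ is another neighbor of $s$. Otherwise take $t$ from (i). Let the first ear $E$ consist of $a$, an $st$-path in $X$, and a neighbor of $t$ outside $X$. Since $X-t$ is connected, each component $Y$ of $X-V(E)$ has a neighbor $a_Y\in V(E)-t$. Append a frame of each $Y$ with root $a_Y$.

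(iii) Applying (i) twice gives distinct border vertices $t_1,t_2$, neither of which separates $X$. Choose neighbors $b_1,b_2\in N(X)$ of them. If these lie in different classes, use the edges $b_1t_1$ and $t_2b_2$. Otherwise let $as$ be an edge from the other class to $X$, and use $t_ib_i$ for an $i$ with $t_i\neq s$. \qed

Let $E=av_1\dots v_kb$ be an ear with body in $X$, where $a,b$ are distinct vertices outside $X$. A component of $X-V(E)$ is {\em central} if it has a neighbor in $\{v_2,\dots,v_{k-1}\}$. We call $E$ {\em reversible} if every component of $X-V(E)$ has a neighbor in each of the sets
$$\{a,v_1,\dots,v_{k-1}\}\qquad\mbox{and}\qquad\{v_2,\dots,v_k,b\}.$$

By Lemma \ref{finite}(ii), a reversible ear yields two frames of $X$. One has root $a$, starts with $E$, and continues with frames of the components of $X-V(E)$ rooted in the first set. The other has root $b$, starts with the reverse of $E$, and uses roots in the second set. {\em A central component is given the same frame in both}, with root in $\{v_2,\dots,v_{k-1}\}$. We call them the {\em twin frames} of $E$.

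Given a set $Z$ of $2$-valent vertices, we say that $z\in Z$ is {\em deep} in $X$ if $z$ lies on a cycle in $X$ which contains no border vertex of $X$ and no other vertex of $Z$.

\begin{support}\label{reverse}
Let $\Gamma$ be $2$-connected with degrees at most $\Delta$, and let $Z$ be a set of $2$-valent vertices. Let $X$ be finite and connected with $|N(X)|\geq2$. Then $X$ has reversible ears $E_1,\dots,E_\Delta$, not necessarily distinct, such that every deep vertex lies in a central component of $X-V(E_j)$ for some $j$.
\end{support}

\pf We first show that every ear $E=av_1\dots v_kb$ with body in $X$ and distinct $a,b\notin X$ can be prolonged to a reversible one. Suppose a component $Y$ of $X-V(E)$ has no neighbor in $\{a,v_1,\dots,v_{k-1}\}$. Then $v_k$ is its only neighbor in $X$. Since $v_k$ is not a cutvertex, $Y$ has a neighbor $b'\notin X$, and $b'\neq a$. Replace the edge $v_kb$ by a path from $v_k$ through $Y$ to $b'$. The other condition is treated symmetrically. The body grows at each step, so the process stops.

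Say that $E$ {\em crosses} a connected set $D\subseteq X$ if $D$ meets $V(E)$ but contains neither $v_1$ nor $v_k$. Then every component of $X-V(E)$ which meets $D$ is central. A prolongation never enters a central component. So it leaves $V(E)\cap D$ unchanged, and the new ear still crosses $D$.

If there is no deep vertex, any reversible ear will do. Otherwise take edges $as$, $tb$ with $a\neq b$ from Lemma \ref{finite}(iii). In each component $C$ of $X-s$ choose a border vertex $t_C$ with $X-t_C$ connected, and a neighbor $b_C\in N(X)$ of $t_C$. If $t\in C$, let $t_C=t$ and $b_C=b$. Let ${\cal D}$ consist of the components of all the graphs $C-t_C$.

A member $D\subseteq C$ of ${\cal D}$ is adjacent to $t_C$ because $C$ is connected, and to $s$ because $X-t_C$ is connected. Thus $|{\cal D}|\leq\Delta$. Since $s$ and the $t_C$ are border vertices, the cycle witnessing that a vertex is deep lies in a single member of ${\cal D}$. It therefore suffices to find, for each $D\in{\cal D}$, an ear between distinct vertices of $N(X)$ which crosses $D$ and contains no deep vertex of $D$.

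Among the $st_C$-paths whose interior is non-empty and lies in $D$, let $P$ have the fewest vertices in $Z$. Then $P$ contains no deep vertex $z$. Otherwise we could replace $z$ by the rest of its cycle, and shorten the resulting walk in $D$ to obtain a better path.

If $b_C\neq a$, take the ear $aPb_C$. If $b_C=a$, then $t\notin C$. In this case take the ear consisting of $b$, a $ts$-path in $X-C$, the path $P$, and $a$. \qed

Next we construct the pieces to which Lemma \ref{reverse} will be applied. Let $T$ be a one-ended spanning tree of a locally finite multigraph $\Gamma$. The {\em ancestors} of $v$ are the vertices of the ray of $T$ starting at $v$, including $v$. Each vertex has finitely many descendants, and any finitely many vertices have a common ancestor.

Let $W_m$ be the set of vertices with at least $m$ descendants. It is connected in $T$. The components of $T-W_m$, called {\em twigs}, are finite. Let $R_m$ consist of $W_m$ and all ancestors of those twig vertices which have a $\Gamma$-neighbor outside their own twig. Then $T[R_m]$ is a one-ended tree.

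\begin{support}\label{shrink}
(i) All components of $\Gamma-R_m$ are finite, and every vertex lies in $R_m$ for only finitely many $m$.

(ii) If $\Gamma$ is $2$-connected, then so is $\Gamma[R_m]$.
\end{support}

\pf (i) Each component of $\Gamma-R_m$ lies in a twig. Given $v$, let $u$ be a common ancestor of the descendants of $v$ and their neighbors. Once $u\notin W_m$, all these vertices lie in one twig, and so $v\notin R_m$.

(ii) Write $R=R_m$, $W=W_m$, and let $z\in R$. For a twig $D$, the set $D\cap R$ is connected in $T$ and contains all vertices of $D$ with a neighbor outside $D$. Hence, if $z\in W$, any path of $\Gamma-z$ between two vertices of $R$ can be rerouted within $R-z$.

Suppose now that $z$ lies in a twig $D$. A vertex of $R$ which is not a descendant of $z$ is joined to $W$ in $T[R]-z$. A proper descendant $y\in R$ of $z$ has a descendant $u$ with a neighbor $u'\notin D$. The $yu$-path of $T$ lies in $R-z$, and $u'$ is a vertex of $R$ which is not a descendant of $z$. Thus $y$ is also joined to $W$ in $R-z$. \qed

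We turn to the eulerian part of the construction.

\begin{define}
A {\em model} of a graph $G$ is a multigraph $H$ without isolated vertices which has exactly one edge $e(v)$, possibly a loop, for each $v\in V(G)$, such that

(i) the ends of $e(v)$ lie in $N[v]$;

(ii) all degrees of $H$ are even;

(iii) the edges belonging to any one component of $G$ form a connected graph.
\end{define}

If $e(u)$ and $e(v)$ have a common end, then $u$ and $v$ are at distance at most two in $G$. So a two-way infinite eulerian trail in a component of $H$ gives a spanning double ray in the corresponding component of $G^2$. Models are built one ear at a time.

\begin{support}\label{ear}
Let $v_0v_1\dots v_{k+1}$ be an ear, and let a locally finite multigraph of `old' edges be given. There are new edges $e(v_1),\dots,e(v_k)$, the ends of $e(v_i)$ lying in $\{v_{i-1},v_i,v_{i+1}\}$, with the following properties.

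(i) Counting old and new edges, $v_1,\dots,v_k$ have even degree.

(ii) Either the new edges form a connected graph containing $v_0,\dots,v_{k-1}$; or $k\geq2$, the edges $e(v_1),\dots,e(v_{k-1})$ form such a graph, $e(v_k)=v_kv_{k+1}$, and $v_k$ is incident with an old edge.

(iii) If $v_0\neq v_{k+1}$, exactly one new edge-end is at $v_0$.

\noindent Properties (i) and (ii) can also be achieved with $v_0$ replaced by $v_1$.
\end{support}

We call the connected graph in (ii) the {\em core} of the ear. In the second alternative we call $e(v_k)$ {\em loose}.

\pf Put $e(v_i)=v_{i-1}r_i$, where $r_i\in\{v_i,v_{i+1}\}$. The degree of $v_i$ does not depend on $r_{i+1},\dots,r_k$. So we can choose $r_1,\dots,r_k$ in turn to satisfy (i).

Suppose that $k\geq2$, $r_{k-1}=v_k$ and $r_k=v_{k+1}$. In this exceptional case we redefine
$$e(v_{k-1})=v_{k-2}v_{k-1},\qquad e(v_k)=v_kv_{k+1},$$
which changes no degree. Exactly one new edge-end is at $v_k$, so an old edge is incident with $v_k$. In all other cases with $k\geq2$, the edges $e(v_{k-1})$ and $e(v_k)$ meet.

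For $i\leq k-2$, the edge $e(v_i)$ meets $e(v_{i+1})$ or $e(v_{i+2})$. In the exceptional case $e(v_{k-2})$, if it exists, meets $e(v_{k-1})$. This proves (ii), and (iii) is clear. The proofs of (i) and (ii) are unchanged if $v_0=v_1$. \qed

\begin{support}\label{euler}
Let $H$ be a Borel model of a hyperfinite graphing $G$.

(i) If the components of $H$ are one-ended, then $G^2$ has a spanning line with a Borel orientation of its double rays.

(ii) If each component of $H$ is two-ended and has a finite edge cut of odd size separating its ends, then $G^2$ has a spanning line.
\end{support}

\pf (i) We first decompose $H$ into finite cycles, counting loops and pairs of parallel edges as cycles. Take a one-ended spanning tree $T$ in each component by Theorem \ref{tree}. Let $A_m$ be the sum modulo $2$ of the fundamental cycles which avoid $R_m$. By Lemma \ref{shrink}(i), $A_m$ is a disjoint union of finite graphs with even degrees.

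Every edge lies in $A_m$ for all large $m$. This is clear for edges outside $T$. An edge of $T$ cuts off a finite set of descendants, and an even number of edges of $H$ leave this set. So the edge lies on an odd number of fundamental cycles, all of which eventually avoid $R_m$.

Delete the edges of $A_m$. In each component of $H$, one remaining component $H'$ contains $T[R_m]$. The others are finite with even degrees, and we delete them too. The degrees of $H'$ are even. It again has a Borel one-ended spanning tree, obtained by attaching spanning trees of the finite components of $H'-R_m$ to $T[R_m]$. Hence we may iterate. In the $i$-th round choose $m$ so large that the vertices incident with a surviving edge have measure less than $2^{-i}$. In almost every component all edges are eventually deleted. Splitting the deleted finite graphs into cycles gives the required Borel decomposition.

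Let $J$ be the intersection graph of these cycles. Its components are one-ended, because those of $H$ are. Identify a cycle with one vertex $v$ such that $e(v)$ lies on it. The connectedness relation of $J$ is then the restriction of that of $G$ to a Borel set. So Theorem \ref{tree} gives one-ended spanning trees of $J$.

For each cycle $K$ choose a direction and a vertex $w_K$ shared with its parent. Define a closed trail $Q(K)$ by recursion over the finitely many descendants of $K$: run around $K$ from $w_K$, and insert $Q(K')$ at $w_{K'}$ for each child $K'$. Every $Q(K)$ is a segment of the trail of its parent. Together these trails give a linear order, with finite intervals, on the edges of each component. By (MT) there is neither a first nor a last edge. We have thus obtained a directed two-way infinite eulerian trail.

(ii) As the degrees are even, all finite cuts separating the ends of a component are odd. A {\em gate} consists of such a cut $\delta$ with connected sides, finite connected subgraphs $A,B$ of the two sides which together contain all ends of the edges of $\delta$, and vertices $\alpha\in A$, $\beta\in B$. Every component has gates. In a finite connected graph, each vertex set of even size is the set of odd vertices of some subgraph. So we can add edges of $A$ and $B$ to $\delta$ to obtain a graph $D$ whose odd vertices are exactly $\alpha$ and $\beta$.

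Choose a maximal Borel family of vertex-disjoint gates. Within a component they are linearly ordered up to reversal, with finite gaps, and by (MT) the order is that of $\mathbb Z$. Delete the edges of all the graphs $D$. The finite graph left between two consecutive cuts has exactly two odd vertices, one from each gate.

Each of these finite graphs, and each $D$, splits into a path between its two odd vertices and some cycles. The paths concatenate to a two-way infinite trail. Attach every cycle meeting this trail to the trail. Attach every other cycle to a cycle which meets it and is closer to the trail in the intersection graph. By (MT), only finitely many cycles hang, directly or indirectly, on any one cycle. Inserting them as in (i) gives a two-way infinite eulerian trail. \qed

\section{Hyperfinite $2$-connected graphings}

We need frames of entire infinite graphs. For ears $E,E'$ write $E'\prec E$ if the base or the target of $E'$ lies in $V(E)$.

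\begin{define}
A {\em frame} of an infinite, connected, locally finite graph is a set of ears whose bodies partition the vertex set, such that

(F1) no base is a tip;

(F2) there is no infinite sequence $E_0\succ E_1\succ E_2\succ\cdots$;

(F3) joining each ear to the ear whose body contains its base gives a connected graph.
\end{define}

By (F2) and K\H onig's lemma, each ear has only finitely many iterated predecessors under $\prec$. In particular, the graph in (F3) is a one-ended tree.

\begin{result}\label{frames}
Let $G$ be a hyperfinite graphing whose components are one-ended and $2$-connected. Then there is a Borel set of ears which forms a frame of almost every component.
\end{result}

\pf Let $\Delta$ bound the degrees of $G$.

{\bf (1) Contraction.} We construct Borel graphs $G_n$ with $2$-connected components and degrees at most $\Delta$, one-ended spanning trees $T_n$ of their components, sets $Z_n$ of $2$-valent vertices, and finite-to-one surjections $\pi_n:V\to V(G_n)$. Start with $G_0=G$, $Z_0=\emptyset$, $\pi_0={\rm id}$, and $T_0$ from Theorem \ref{tree}.

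Step $n$ depends on two integers $m_n\geq1$ and $j_n\in\{1,\dots,\Delta\}$, to be chosen in (2). Form $R=R_{m_n}$ for $G_n$ and $T_n$. The components of $G_n-R$ are the {\em pieces} of step $n$. Apply Lemma \ref{reverse} with $Z=Z_n$ to each piece $X$. Let $E_X$ be the $j_n$-th of the resulting ears, and let $a,b$ be its base and target.

We obtain $G_{n+1}$ from $G_n[R]$ by adding, for each piece $X$, an {\em auxiliary} vertex $z_X$ adjacent to $a$ and $b$. Let $Z_{n+1}$ be the set of these new vertices, and let $T_{n+1}$ consist of $T_n[R]$ and the edges $z_Xa$. Put $\pi_{n+1}(x)=z_X$ if $\pi_n(x)\in X$, and $\pi_{n+1}(x)=\pi_n(x)$ if $\pi_n(x)\in R$.

By Lemma \ref{shrink}, each component of $G_{n+1}$ is $2$-connected, and remains so when $Z_{n+1}$ is deleted. No degree increases, so auxiliary vertices stay $2$-valent. A vertex of $N(X)$ has degree at least three in $G_n$, and is therefore a vertex of $G$. Thus $z_X$ keeps its two neighbors, both vertices of $G$, until it enters a piece.

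{\bf (2) The parameters.} Choose $m_n$ so large that the following hold for all $x$ outside a set of measure $2^{-n}$.

(a) $\pi_n$ maps the ball of radius $n$ about $x$ in $G$ into a single piece.

(b) If $\pi_n(x)\in Z_n$, then $\pi_n(x)$ is deep in that piece.

\noindent This is possible by Lemma \ref{shrink}(i). Indeed, the image of the ball lies in a finite connected subgraph of $G_n$, and each vertex of $Z_n$ lies on a cycle with no other vertex in $Z_n$. For large $m$, the set $R_m$ misses these subgraphs and their neighbors.

Call $x$ {\em ready} at step $n$ if $\pi_n(x)$ belongs to $Z_n$ and is deep in a piece $X$. Call it {\em settled} if, in addition, $\pi_n(x)$ lies in a central component of $X-V(E_X)$. For every sequence $(j_n)$, the Borel--Cantelli lemma shows that almost every $x$ satisfies (a) and (b) for all large $n$. Such an $x$ is ready at all large steps, because (a) at step $n-1$ gives $\pi_n(x)\in Z_n$.

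Now choose the $j_n$ independently and uniformly at random. The graph $G_n$, the number $m_n$ and the lists of ears from Lemma \ref{reverse} depend only on $j_0,\dots,j_{n-1}$. Given these values, a vertex which is ready at step $n$ is settled with probability at least $1/\Delta$. By L\'evy's conditional Borel--Cantelli lemma and Fubini's theorem, there is a sequence $(j_n)$ for which almost every $x$ is settled infinitely often.

Fix such a sequence. We may assume that every $x$ satisfies (a) for all large $n$ and is settled infinitely often.

{\bf (3) Choosing between twin frames.} Every vertex, original or auxiliary, now belongs to exactly one piece. Let $X^+$ be the piece containing $z_X$. Call $X$ {\em fixed} if $z_X$ lies in a central component of $X^+-V(E_{X^+})$. By (2), every sequence $X,X^+,X^{++},\dots$ contains infinitely many fixed pieces.

For each piece $X$ we select one of the twin frames of $E_X$, denoted by $\Phi_X$, subject to the following rule:
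\begin{center}
{\em the root of $\Phi_X$ is the vertex preceding $z_X$ on its ear in $\Phi_{X^+}$.}
\end{center}
This makes sense, since the two vertices next to $z_X$ on its ear are the base and the target of $E_X$. The rule determines $\Phi_X$ from $\Phi_{X^+}$. If $X$ is fixed, both candidates for $\Phi_{X^+}$ give the same $\Phi_X$. Hence exactly one selection obeys the rule. It is Borel, because $\Phi_X$ is computed by passing to the first fixed piece in $X,X^+,\dots$ and working back.

{\bf (4) Expansion.} Take any ear of any $\Phi_X$ other than the first. Replace each auxiliary vertex $z_Y$ in its body by the body of the first ear of $\Phi_Y$, which runs in the correct direction by (3). Repeat this until no auxiliary vertex remains. The process stops, since $Y$ belongs to an earlier step than $Y^+$.

No base or target in a frame $\Phi_X$ is auxiliary. We have seen this for vertices of $N(X)$. A base or target in $X$ has degree at least three, since it has two neighbors along its own ear and a third in the body of a later ear. Thus the expanded ears are ears of $G$. We show that they form the required frames.

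Let $w$ be a vertex of a piece $X$. If $w$ is not on the first ear of $\Phi_X$, let $F(w)$ be the expansion of its ear. Otherwise put $F(w)=F(z_X)$. This recursion stops, because $z_X$ is not on the first ear of $\Phi_{X^+}$ when $X$ is fixed. A vertex $w$ of $G$ lies in the body of $F(w)$ and in no other, so the bodies partition $V$.

{\em Property (F1).} A base in $\Phi_X$ is either a body vertex other than a tip, or the root of $\Phi_X$. The root precedes $z_X$ in $\Phi_{X^+}$, so there it is either a body vertex other than a tip, or again a base. We continue in this way. The argument ends at the latest in the frame following a fixed piece, since no ear of a central component is based at the root. Finally, a body vertex other than a tip does not become a tip under expansion.

{\em Property (F2).} Label an expanded ear by the step of its piece $X$ and its position in $\Phi_X$. Let $w$ be its base or target. If $w\in N(X)$, or if $w$ lies on the first ear of $\Phi_X$, then $F(w)$ comes from a later step. Otherwise $F(w)$ comes from an earlier position in $\Phi_X$. So along a sequence $E_0\succ E_1\succ\cdots$ the step never increases, and it can remain constant only for finitely many terms at a time. The sequence is therefore finite.

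{\em Property (F3).} Write $w\sim w'$ if $F(w)$ and $F(w')$ lie in the same component of the graph in (F3). The root $a$ of $\Phi_X$ immediately precedes the expansion of $z_X$ on $F(z_X)$. Hence $a$ lies in the body of $F(z_X)$ or is its base, and so $a\sim z_X$. Following bases in $\Phi_X$ from any $w\in X$, we reach the first ear or $a$. Thus $w\sim z_X$, and it follows that $x\sim\pi_n(x)$ for all $x\in V$ and all $n$. If $x,y$ lie in one component of $G$, then $\pi_n(x)=\pi_n(y)$ for large $n$ by (a). Hence $x\sim y$. \qed

We can now prove the main result.

\begin{result}\label{main}
Let $G$ be a graphing whose components are infinite and $2$-connected. Then $G^2$ has a spanning line if and only if $G$ is hyperfinite. If $G$ is hyperfinite and its components are one-ended, then the line can be chosen with a Borel orientation of its double rays.
\end{result}

\pf If there is a spanning line, $G$ is hyperfinite by Theorem \ref{ends}. Conversely, let $G$ be hyperfinite. By Theorem \ref{ends} we may treat the one-ended and the two-ended components separately. In each case we construct a Borel model $H$ to which Lemma \ref{euler} applies.

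{\em Case (A): The components are one-ended.}

Take frames as in Theorem \ref{frames}. Apply Lemma \ref{ear} to each ear $E$ after all ears $E'\prec E$ have been treated, regarding their edges as old. By (F2) this is a finite recursion for each ear. No other ear contributes an edge at a vertex of $V(E)$, so all degrees of the resulting multigraph $H$ are even.

Consider one component of $G$, and let $C$ be the union of its cores. By (F1), the core of an ear meets the core of the ear containing its base. The cores are finite and connected, each vertex lies in finitely many of them, and they are arranged along the one-ended tree of (F3). Hence $C$ is connected and one-ended. A loose edge of $E$ meets an edge of some $E'\prec E$, so by (F2) it is connected to $C$. Thus $H$ is a model.

It remains to check that the loose edges create no further end. Direct each of them from tip to target. At most one leaves any vertex. By (F2) there is no directed cycle, and each vertex can be reached from only finitely many others. Consequently every infinite component $U$ of $H-V(C)$ is a one-ended tree. The set of vertices of $U$ adjacent to $C$ is non-empty, and so it is infinite by (MT). Hence the rays of $U$ are equivalent to those of $C$. Every ray of $H$ either meets $C$ infinitely often or has a tail in such a component $U$. So the components of $H$ are one-ended, and Lemma \ref{euler}(i) applies.

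{\em Case (B): The components are two-ended.}

In a component $\Gamma$, call a finite $2$-connected set $X$ a {\em wall} if $\Gamma-X$ has exactly two components, both infinite. Walls exist: enlarge a finite set separating the ends to a finite $2$-connected set, and add all finite components of its complement. For each wall $X$ choose a finite set $X^*\supseteq X\cup N(X)$ which meets each component of $\Gamma-X$ in a connected set.

Take a maximal Borel family of walls whose sets $X^*$ are disjoint. By (MT), in each component they are arranged like $\mathbb Z$. The set $Y$ strictly between consecutive walls $X,X'$ is finite and non-empty. It is also connected. Indeed, each of its components meets one of the connected sets $X^*\cap Y$ and $(X')^*\cap Y$, and some path joins these two sets within $Y$.

(1) We first define the edges $e(y)$, $y\in Y$. They will form a connected graph $H_Y$ with even degrees in $Y$ and with an odd number of edge-ends in each of $X$ and $X'$.

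If $Y=\{y\}$, let $e(y)$ join a neighbor of $y$ in $X$ to one in $X'$. Otherwise apply Lemma \ref{finite}(iii) to $Y$, the classes being given by the two walls. As in the proof of Lemma \ref{finite}(ii), we obtain a frame of $Y$ whose first ear has its base in one wall, say $X$, and its target in the other, and whose other bases lie in $Y$.

Apply Lemma \ref{ear} to these ears in reverse order. For the first ear we may either keep $v_0$ or replace it by $v_1$. One of these options makes the number of edge-ends in $X$ odd. As all degrees in $Y$ are even, the number in $X'$ is then odd too. The cores form a connected graph, and each loose edge meets an edge defined before it. So $H_Y$ is connected.

(2) Now let $X$ be a wall, lying between the sets $Y$ and $Y'$. Choose vertices $u,u'\in X$ belonging to $H_Y$ and $H_{Y'}$, respectively. Take a cycle $v_1\dots v_kv_1$ in $X$ through $u$ and $u'$, labelled so that $v_k\notin\{u,u'\}$. Each component of $X-\{v_1,\dots,v_k\}$ has at least two neighbors on this cycle. By Lemma \ref{finite}(ii), applied in the graph $X$, it has a frame with root in $\{v_1,\dots,v_{k-1}\}$. Treat the ears of these frames in reverse order by Lemma \ref{ear}, counting the edges of $H_Y$ and $H_{Y'}$ among the old ones.

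Finally apply Lemma \ref{ear} to $v_1,\dots,v_k$, with $v_0=v_1$ and with a dummy vertex as target. The total number of edge-ends in $X$ and at the dummy is even, and all degrees in $X$ are even. Hence the dummy is not used. The cores in $X$ form a connected graph containing $u$ and $u'$, and again each loose edge meets an earlier edge.

The edges defined in (1) and (2) form a model $H$. Its components are two-ended, because the finite connected graphs $H_Y$ separate the two directions and leave only finite sets between them. The edges of $H_Y$ with exactly one end in an adjacent wall $X$ form an odd cut separating the ends. So Lemma \ref{euler}(ii) applies. \qed

A random subgraph is a {\em factor of iid} if it is an equivariant measurable function of independent uniform labels on the vertices. For an amenable unimodular random graph of bounded degree, the labelled rooted graphs form a hyperfinite graphing (see \cite{al,tim}). Theorem \ref{main} therefore gives the following.

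\begin{deduce}\label{unimod}
Let $G$ be an amenable unimodular random graph of bounded degree which is almost surely infinite and $2$-connected. Then $G^2$ has a spanning double ray which is a factor of iid.
\end{deduce}

\begin{deduce}\label{cayley}
Let $S$ be a finite symmetric generating set of an infinite amenable group, and let $G$ be the corresponding Cayley graph.

(i) $G^2$ has a spanning double ray which is a factor of iid.

(ii) If the group is one-ended, then for every free measure preserving action on a standard probability space there is an invertible measure preserving transformation $\tau$ with the same orbits, such that $\tau(x)\in(S\cup S^2)x$ for almost every $x$.
\end{deduce}

\pf Suppose $G$ has a cutvertex. Then every vertex is a cutvertex, so $G$ is a double ray or has at least three ends. The latter is excluded by amenability, and in the former case there is nothing to prove. So let $G$ be $2$-connected. The graphing defined by $S$ on a free action has components isomorphic to $G$, and it is hyperfinite by the theorem of Ornstein and Weiss \cite{ow}. For (i), apply Theorem \ref{main} to the Bernoulli shift. For (ii), let $\tau$ be the successor map of the oriented line. \qed

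\section{Final remarks}

The square in Theorem \ref{main} and Corollary \ref{unimod} cannot be replaced by the graph itself. Take the standard graphing of a free action of $\mathbb Z^2$ and subdivide every edge once. The result is a hyperfinite graphing with one-ended $2$-connected components. A spanning double ray would have to contain every edge, which is impossible.

Nor can $2$-connectivity be weakened to connectivity. To each vertex $v$ of the same $\mathbb Z^2$-graphing attach three paths $vx_iy_i$, $i=1,2,3$. In the square, $y_i$ is adjacent only to $x_i$ and $v$. So a spanning double ray would contain all three edges $vy_i$.

The bound on the degrees is needed only for the probability $1/\Delta$ in the proof of Theorem \ref{frames}. In particular, Case (B) holds for all locally finite graphs. We do not know whether the same is true of Case (A).

\end{document}
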